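# Onset fronts in a ramped oscillatory bifurcation: exact statistics and a change of Kibble–Zurek exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of the onset front $t=f(x)$ left by a ramp of rate $\mu$ through a bifurcation to counter-propagating waves. The model is a pair of complex Ginzburg–Landau equations with weak noise, and the bifurcation may be supercritical or weakly subcritical. A Péclet number built on the group velocity $c$ separates two regimes of the front correlation length $\xi\sim\mu^{-\sigma}$. For slow ramps we prove that the front converges to a Poisson sawtooth, whatever the nonlinear coupling between the waves. Its exponent is $\sigma=1/2$, up to explicit logarithms, although the wave field retains the Kibble–Zurek exponent $1/4$. The ratio of $\xi$ to the standard deviation of the front tends to $1.189\,c$. For fast ramps and negligible cross-coupling we recover $\sigma=1/4$, and we obtain the law of the front throughout the crossover. The skewness of the onset times has opposite signs in the two regimes.

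## I. Introduction

An extended system that is driven through a symmetry-breaking instability does not change state everywhere at once. Distant regions choose their phases independently, and the size of the coherent regions keeps a record of the driving rate.

Kibble [1] developed this idea for the early universe, and Zurek [2] turned it into a scaling law for condensed matter. Close to threshold the system relaxes too slowly to follow the control parameter. With mean-field exponents and diffusive dynamics, the length left behind grows as $\mu^{-1/4}$.

The mechanism has been tested in primary bifurcations of optical and convective systems [3,4]. Miranda, Burguete, González-Viñas and Mancini [5] took it to a secondary, weakly subcritical bifurcation, in which a row of convective cells begins to support left and right waves. They recorded the time $f(x)$ at which oscillations appear at each position and extracted a correlation length from this front. They found two regimes, and an exponent unlike those of earlier experiments. Later work added further measurements [6] and a study of the quintic Ginzburg–Landau equation [7].

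Existing theory addresses other observables. Lythe and Moro [8] and Chesler, García-García and Liu [9] obtained the length $\mu^{-1/4}$, with its logarithmic correction, from the Gaussian field that precedes saturation. For weakly first-order transitions, defect counts have been described by combining this mechanism with nucleation [10,11]. Onset curves in space and time have been computed for deterministic sources and localized data [12,13]. We know of no derivation of the statistics of a noise-generated front of travelling waves.

In this paper we give such a derivation, for the nonlinear equations and for the estimator used in Ref. [5]. A uniform drift cannot affect the equal-time correlations of the linear field. We show that it nevertheless changes the exponent of the front, so that the front correlation length of a slow ramp is not the Kibble–Zurek length.

The proof uses three known ideas:

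- the local description of the nonlinear stage [14], made rigorous for sudden quenches in Refs. [15,16];
- the averaging of a counter-propagating wave [17];
- the Poisson statistics of high Gaussian peaks [18].

The limiting sawtooth is also known in probability, as the logarithm of a max-autoregressive process up to sign [19]. What is new is that a ramp produces it, together with the resulting scaling laws.

## II. Model setup

On a ring, the amplitudes of the right and left waves obey the standard equations [20]

$$
(\partial_t\pm c\,\partial_x)A_\pm=\mu tA_\pm+D(1+ib)\,\partial_x^2A_\pm+\mathcal N(|A_\pm|^2,|A_\mp|^2)A_\pm+\sqrt\Theta\,\dot W_\pm . \tag{1}
$$

Here $\mu t$ is the linear growth rate and $D>0$. The function $\mathcal N$ is a complex polynomial with $\mathcal N(0,0)=0$. The $\dot W_\pm$ are independent circular complex space-time white noises of unit intensity.

A wave is detected when its modulus reaches a level $a$. Let $L$ be the large root of

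$$
e^{L}L^{-1/4}=(8D)^{1/2}\mu^{1/4}a^2/\Theta , \tag{2}
$$

and define

$$
t_*=\sqrt{L/\mu},\qquad \tau=\frac1{\sqrt{\mu L}},\qquad \ell=2\sqrt{Dt_*},\qquad P=\frac{c\tau}{\ell}=\frac{c}{2D^{1/2}\mu^{1/4}L^{3/4}} . \tag{3}
$$

The root-mean-square amplitude of the linearized solution reaches $a$ near $t_*$. At that moment $\tau$ is the e-folding time and $\ell$ is the Kibble–Zurek length with its logarithmic correction. The Péclet number $P$ counts the lengths $\ell$ that drift past a fixed point during $\tau$. The ramp starts from $A_\pm=0$ at $t=-t_*$, and the ring has circumference $R\ell$.

With $s=(t-t_*)/\tau$, $y=x/\ell$ and $U_\pm=A_\pm/a$, Eq. (1) becomes

$$
(\partial_s\pm P\partial_y)U_\pm=\Gamma'(s)U_\pm+\frac{\beta}{L}\partial_y^2U_\pm+n(|U_\pm|^2,|U_\mp|^2)U_\pm+\nu\dot W_\pm , \tag{4}
$$

where

$$
\Gamma=s+\frac{s^2}{2L},\quad \beta=\frac{1+ib}4,\quad n(p,q)=\tau\mathcal N(a^2p,a^2q),\quad \nu^2=\sqrt{2/L}\,e^{-L}.
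$$

We study the weak-noise limit $L\to\infty$ at fixed $b$, under two assumptions.

**(I)** The polynomial $n$ has bounded degree, and its coefficients converge to those of a polynomial $n_0$.

**(II)** The function $\operatorname{Re}n_0(p,0)$ is bounded above for $p\ge0$, and $1+\operatorname{Re}n_0(p,0)>0$ for $0\le p\le1$.

Assumption (II) says that a single wave reaches the detection level and does not blow up. The assumptions cover the supercritical cubic equation, with $a$ a fixed fraction of the saturated amplitude at $t_*$. They also cover the subcritical cubic–quintic equation when its cubic coefficients are small enough for the hysteresis to be of order $\mu t_*$. This is what we mean by weakly subcritical. A detection level far below saturation gives $n_0=0$.

## III. Measurement process

We process the solution as the diagrams of Ref. [5] are processed. The fronts are

$$
f_\pm(x)=\inf\{t:\ |A_\pm(x,t)|\ge a\}. \tag{5}
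$$

For either front, with mean $\bar f$ over a window $[0,\Lambda]$, the self-correlation is

$$
\mathcal C(\zeta)=\frac1\Lambda\int_0^{\Lambda-\zeta}[f(x+\zeta)-\bar f\,][f(x)-\bar f\,]\,dx . \tag{6}
$$

The correlation length $\xi$ is the smallest lag at which $\mathcal C(\zeta)=\mathcal C(0)/e$. The standard deviation is $\Delta=\mathcal C(0)^{1/2}$.

We first let $L\to\infty$ in a rescaled window $[0,B]$, and then let $B\to\infty$. The symbol $\simeq$ means that a ratio tends to one in probability in this order of limits. Convergence of a front means convergence in law in every Lebesgue space of finite exponent on every such window.

This convergence determines $\xi$ and $\Delta$. By the Cauchy–Schwarz inequality, $\mathcal C$ depends continuously on $f$ in mean square, uniformly in the lag. The limiting fronts below are stationary and ergodic, so their self-correlations tend to their covariances as $B\to\infty$. The convergence is locally uniform, because these functions are positive definite and the limit is continuous. If the covariance is strictly decreasing, the first crossing of $1/e$ therefore converges too.

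## IV. Results and discussion

Our main result concerns slow ramps.

**Theorem 1.** *Assume (I) and (II). Let $P\to\infty$ with $\log P=O(L)$, and let $P\le R\le P^m$ for some fixed $m$. Define $u$ and $\tau_1$ by*

$$
2\sqrt{\pi u}\,e^u=P,\qquad \tau_1=\frac{\tau}{2u}. \tag{7}
$$

*There is a deterministic time $t_c=t_*(1+o(1))$ such that the two fronts $[f_\pm(\pm c\tau_1X)-t_c]/\tau_1$ converge jointly to independent copies of*

$$
F(X)=\min\{\,T_i+X-X_i:\ X_i\le X\,\}, \tag{8}
$$

*where $(X_i,T_i)$ is a Poisson process of intensity $e^T\,dX\,dT$. Moreover,*

$$
\Pr(F>T)=e^{-e^T},\qquad \operatorname{Cov}[F(0),F(h)]=\int_{|h|}^\infty\frac{v\,dv}{e^v-1}. \tag{9}
$$

The second result covers fast ramps and the crossover.

**Theorem 2.** *Assume (I) and (II), with $n_0(p,q)$ independent of $q$. Let $P\to P_0<\infty$, and let $R\to\infty$ sufficiently slowly. There is a deterministic $t_c=t_*(1+o(1))$ such that $[f_+(\ell y)-t_c]/\tau$ converges to*

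$$
F_{P_0}(y)=\inf\{s:\ e^s|g(y-P_0s)|\ge1\}, \tag{10}
$$

*where $g$ is the stationary circular Gaussian field with covariance $e^{-y^2/2}$. In particular, $F_0=-\log|g|$ has covariance $\tfrac14\operatorname{Li}_2(e^{-y^2})$.*

The covariance (9) falls by a factor $e$ at $h\approx1.525$, and that of $F_0$ does so at $y\approx0.813$. The two regimes are therefore as follows.

| | Slow ramps, $P\to\infty$ | Fast ramps, $P\to0$ |
|---|---|---|
| $\xi\simeq$ | $0.762\,c/(u\sqrt{\mu L})$ | $1.626\,D^{1/2}(L/\mu)^{1/4}$ |
| $\Delta\simeq$ | $\pi/(u\sqrt{24\mu L})$ | $\pi/\sqrt{24\mu L}$ |
| Skewness | $-1.14$ | $+1.14$ |
| $\sigma$, up to logarithms | $1/2$ | $1/4$ |

They meet at $P\approx1$, that is, at $\mu_\times=c^4/(16D^2L^3)$.

As an example, take the cubic equation with fixed $c>0$ and $\Theta\propto\mu^\gamma$, where $\gamma>3/4$. As $\mu\to0$, we have $L\sim(\gamma-\frac34)\log(1/\mu)$ and $u\sim\frac14\log(1/\mu)$. Theorem 1 then gives

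$$
\xi\propto\mu^{-1/2}\,[\log(1/\mu)]^{-3/2}.
$$

The mechanism is simple. For large $P$, many independent patches pass each point during one e-folding time. The first to be detected is an exceptional peak, whose squared height is about $u$ times the mean. Once above the detection level, it draws a straight segment of slope $1/c$ in the diagram. The segment ends where another peak, further downstream, has reached that level earlier.

The proof must resolve times of order $\tau/u$. Diffusion and the opposite wave can both shift the front by this amount, so neither can be dropped. We show that their effect is the same at every relevant peak.

Below, $C$ denotes constants independent of $L$ and $P$, and norms are supremum norms on the ring. Sections A–D assume the hypotheses of Theorem 1.

### A. Local dynamics and normalization

Let $\psi$ solve $2p\,\psi'=n(p|\psi|^2,0)\,\psi$ with $\psi(0)=1$. This equation is regular at $p=0$, because $n(0,0)=0$. By (I) and (II), its solution exists on any fixed interval for large $L$. Put

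$$
\phi(z)=z\,\psi(|z|^2),\qquad \Phi(|z|^2)=|\phi(z)|^2,\qquad \mathcal F(Z)=n(|Z|^2,0)Z .
$$

Writing $\nabla$ for the real derivative on $\mathbb C$, we have

$$
\nabla\phi(z)[z]=\phi+\mathcal F(\phi),\qquad \phi(z)=z+O(|z|^3). \tag{11}
$$

Thus $\phi$ maps linear growth to local nonlinear growth. Since $p\Phi'=[1+\operatorname{Re}n(\Phi,0)]\Phi$, the function $\Phi$ is increasing. It equals one at a point $p_1$, where $\kappa=p_1\Phi'(p_1)=1+\operatorname{Re}n(1,0)>0$.

We describe each wave in its own moving coordinate $\eta=y\mp Ps$. The transport term disappears and the noise remains white. The left wave then enters the equation for the right wave with argument $\eta+2Ps$.

Let $\omega=e^{\Gamma}$. For $s\ge-L/4$, split the linearized solution as $U^{\rm lin}=z+V$. Here $z=\omega G$ is generated by the noise acting at times $|s'+L|\le L/2$, and $V$ by the remaining noise. Then $\partial_sG=(\beta/L)G''$, where primes on fields denote $\eta$ derivatives. The spectral density of $G(\cdot,0)$ is

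$$
\nu^2e^L\int_{|s'+L|\le L/2}e^{-(s'+L)^2/L}\,e^{-k^2|s'|/2L}\,ds' . \tag{12}
$$

The integral concentrates at $s'=-L$. Hence the variance tends to one and the correlation function tends to $e^{-\eta^2/2}$.

It is convenient to move the reference time $t_*$ slightly. If the new value $L'$ of $\mu t_*^2$ satisfies $L'/L\to1$, Eq. (4) keeps its form. The quantities $\tau,\ell,P,R,n$ change by factors $1+o(1)$, which do not affect the theorems. The variance of $G(\cdot,0)$ becomes $e^{L'-L}(1+o(1))$.

By continuity, we can choose $L'=L-\log u+O(1)$ so that this variance is exactly $p_1/u$. We make this choice, keep $u$ unchanged, and drop the prime. Then $\nu\le Ce^{-L/2}$, the initial time is $-2L+o(L)$, and $1/L=O(1/u)$.

### B. The Gaussian seed

Put $\bar\omega(s)=\omega(\max(s,-L))$, so that $\omega(s)/\omega(s')\le\bar\omega(s)/\bar\omega(s')$ for $s'\le s$.

**Lemma 1.** *There are independent stationary circular Gaussian fields $g_\pm$ of unit variance and dependence range $2u$. Their covariance $\rho$ is real and tends to $e^{-\eta^2/2}$ uniformly, together with its derivatives. With probability tending to one, the following statements hold for both waves.*

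*(a) For $s\le1$, $\|U^{\rm lin}\|\le L^C\bar\omega$. For $-L/4\le s\le1$,*

$$
\|V\|\le e^{-L/9}\omega,\qquad \|G\|_{C^5}\le C,\qquad \|G(\cdot,s)-G(\cdot,0)\|_{C^3}\le C|s|/L .
$$

*(b) $\|G(\cdot,0)-(p_1/u)^{1/2}g\|_{C^2}\le e^{-u}$.*

*(c) Uniformly over arcs of length $\sqrt P$, the mean of $|g|^2$ is $1+o(1)$, and the mean of $|g|^4$ is at most $3$.*

*(d) For fixed $K$, we have $|g'|+|g''+g|=o(\sqrt u)$ uniformly at the points with $|\eta|\le P$ and $|g|^2\ge u-K$.*

*Proof.* We use the following consequence of the Dudley and Borell inequalities [21]. Suppose that a centred Gaussian field has its standard deviation and its mean-square Hölder constant bounded by $\varsigma$ on each of $M$ unit cells, with $M\to\infty$. Then its maximum is $O(\varsigma\sqrt{\log M})$ with probability tending to one.

(a) Apply this bound to the stochastic convolutions. For $U^{\rm lin}/\bar\omega$ we may take $\varsigma=L^C$. For $V/\omega$ we may take $\varsigma=L^Ce^{-L/8}$, because $-\Gamma(s')\le 3L/8$ when $|s'+L|\ge L/2$. In both cases $\log M=O(L)$.

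The field $G(\cdot,-L/4)$ has been smoothed for a heat time of at least $1/4$. Its derivatives therefore have $\varsigma=O(u^{-1/2})$, while $\log R=O(u)$. The complex heat kernel has $L^1$ norm at most $(1+b^2)^{1/4}$, so the resulting $C^5$ bound persists in time. The last estimate follows from the equation for $G$.

(b) In the stochastic integral for $G(\cdot,0)$, multiply the heat kernel by a smooth even cutoff that equals one for $|\eta|\le u-1$ and vanishes for $|\eta|\ge u$. Normalize the result to obtain $g$. The discarded part has $\varsigma\le Ce^{-u^2/C}$. The kernels are even, so $\rho$ is real, and Eq. (12) gives its limit.

(c) An arc consists of about $\sqrt P/u$ pieces of length $2u$, and alternate pieces are independent. The central moment of order $2j$ of either mean is thus $O((u/\sqrt P)^j)$. For large $j$, Markov's inequality permits a union bound over the arcs starting at integer points. These arcs suffice, since $\|g\|^2\le Cu$. The expectations of the two means are $1$ and $2$.

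(d) Let $\lambda_2=-\rho''(0)$, which tends to one. At each point, $g$, $g'$ and $g''+\lambda_2g$ are independent. Normalize them to unit variance, and let $Q$ be the sum of their squared moduli. Then $\Pr(Q>v)\le(1+v)^2e^{-v}$.

A grid of mesh $1/u$ on $[-P,P]$ has $O(u^{3/2}e^u)$ points, and $\|Q'\|\le Cu$. Hence $Q\le u+C\log u$ throughout this interval. Wherever $|g|^2\ge u-K$, the other two terms of $Q$ are $O(\log u)$. ∎

### C. The nonlinear stage

Write $T=2us$. By reflection symmetry it suffices to state the result for the right wave.

**Lemma 2.** *On the event of Lemma 1, the solution exists up to $s=1$, and $|U|<1$ for $s\le-L/4$. For $-L/4\le s\le1$,*

$$
U=\phi(z)+O(1/u) \tag{13}
$$

*uniformly on the ring. There is also a bounded deterministic sequence $T_c$ such that, for each fixed $K$,*

$$
|U|^2=1+\frac{\kappa}{u}\left(T-T_c+|g(\eta)|^2-u\right)+o(1/u) \tag{14}
$$

*uniformly for $|\eta|\le P$, $|T|\le K$ and $\big||g(\eta)|^2-u\big|\le K$.*

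*Proof.* **Early times.** The nonlinearity is $O(|U|^3)$, where $|U|$ is the larger of the two amplitudes. Also $\bar\omega^2\le e^{-7L/16}$ for $s\le-L/4$. Duhamel's formula and a continuity argument give

$$
\|U-U^{\rm lin}\|\le L^Ce^{-7L/16}\,\bar\omega\qquad(s\le-L/4). \tag{15}
$$

From now on $s\ge-L/4$. In this range $\Gamma'\ge3/4$, so powers of $\omega$ times powers of $|s|$ have bounded integrals.

**A corrector.** By Eq. (11), $\phi(z)$ satisfies the noiseless single-wave equation up to the residual

$$
r=L^{-1}\left\{s\,\mathcal F(\phi)+\nabla\phi(z)[\beta z'']-\beta\,\partial_\eta^2\phi(z)\right\}.
$$

The terms linear in $z$ cancel, so $\|r\|_{C^3}\le C(1+|s|)\omega^3/L$. With $\phi_\pm=\phi(z_\pm)$, the cross-coupling is

$$
\chi=\left[n(|\phi_+|^2,|\phi_-|^2)-n(|\phi_+|^2,0)\right]\phi_+ ,\qquad \|\chi\|_{C^3}\le C\omega^3 .
$$

Define $E_+$ at each $\eta$ by the ordinary differential equation

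$$
\partial_sE=\Gamma'E+\nabla\mathcal F(\phi_+)[E]-r+\chi,\qquad E(-L/4)=0, \tag{16}
$$

and define $E_-$ symmetrically. The propagator of Eq. (16) obeys $|\Pi(s,s')|\le C\omega(s)/\omega(s')$. Differentiating the equation in $\eta$ gives $\|E\|_{C^3}\le C\omega^2$.

**Averaging.** We have

$$
\chi=\partial_qn(|\phi_+|^2,0)\,\phi_+\,\omega^2|G_-|^2+O(\omega^5|G_-|^4).
$$

Replace $G_-(\eta+2Ps',s')$ by $G_-(\eta+2Ps',0)$. This changes $|G_-|^2$ by $O(|G_-||s'|/L+s'^2/L^2)$.

Next, divide time into intervals of duration $1/(2\sqrt P)$. During each interval the argument $\eta+2Ps'$ sweeps an arc of length $\sqrt P$. By Lemma 1(b,c), the mean of $|G_-|^2$ on that arc is $p_1/u+o(1/u)$. The means of $|G_-|$ and $|G_-|^4$ are $O(u^{-1/2})$ and $O(u^{-2})$.

The coefficient multiplying $|G_-|^2$ in Duhamel's integral is $O(\omega(s)\omega(s')^2)$, and so is its $s'$ derivative. Freezing it on each interval, and discarding one incomplete interval, costs $O(\omega^2P^{-1/2})$. Therefore

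$$
E_+=\int_{-L/4}^s\Pi(s,s')\left[-r+\frac{p_1}{u}\,\omega^2\,\partial_qn(|\phi_+|^2,0)\,\phi_+\right]ds'+o(\omega^2/u). \tag{17}
$$

In particular $\|E\|\le C\omega^2/u$. Interpolation with the $C^3$ bound gives $\|E''\|\le C\omega^2u^{-1/3}$.

**The remaining error.** Insert $\phi_\pm+E_\pm$ into the noiseless form of Eq. (4). The residual has three parts: the term $-(\beta/L)E''$, a term $O(|E|^2)$, and the change in $\chi$ caused by $E_\pm$. Their sum is at most

$$
C\omega^2\left(u^{-4/3}+u^{-1}|G_-|\right). \tag{18}
$$

Since $G_-$ is Lipschitz, convolution of $|G_-|$ with the modulus of the heat kernel gives at most $C|G_-|+C\sqrt{(s-s')/L}$. The time average of $|G_-|$ is $O(u^{-1/2})$, as above. Thus the Duhamel integral of (18) is $O(\omega u^{-4/3})$.

Let $\delta(s)$ be the maximum over both waves of $\|U-V-\phi(z)-E\|/\omega$. Equation (15) gives $\delta(-L/4)\le e^{-L/4}$. As long as $\delta\le1$,

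$$
\delta(s)\le Cu^{-4/3}+C\int_{-L/4}^s\omega(s')^2\left[\delta(s')+e^{-L/9}\right]ds' .
$$

Gronwall's inequality gives $\delta=O(u^{-4/3})$ up to $s=1$. This proves existence and Eq. (13). It also gives $U=\phi(z)+E+o(1/u)$.

**High peaks.** At the points considered in Eq. (14), Lemma 1 gives, for some phase $\vartheta$,

$$
(z,z',z'')(\eta,s')=\omega(s')\left[\sqrt{p_1}\,e^{i\vartheta}(1,0,-1)+o(1)+O(|s'|/L)\right].
$$

The integrand of Eq. (17) depends smoothly on these three quantities, is covariant under phase rotations, and carries a factor $1/L$ or $1/u$. Let $E_0$ be the value of that integral at $s=0$ when $(z,z',z'')=\omega(s')\sqrt{p_1}\,(1,0,-1)$. Then $E_0$ is deterministic, $E_0=O(1/u)$, and $E=e^{i\vartheta}E_0+o(1/u)$.

At the same points,

$$
|z|^2=p_1\left[1+\frac{T+|g|^2-u}{u}\right]+o(1/u).
$$

Expanding $|\phi(z)+E|^2$ gives Eq. (14), with $T_c=-(2u/\kappa)\operatorname{Re}\big[\overline{\phi(\sqrt{p_1})}\,E_0\big]$. ∎

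### D. The sawtooth

Use the rescaled moving coordinate $Y=2u\eta/P+T_c$. Divide the $\eta$ axis into blocks of length $u^2$, separated by gaps of length $2u$. Let $Y_j$ be the position of the maximum of $|g|^2$ in block $j$, and let $u-T_j$ be its value.

**Lemma 3.** *On bounded $Y$ intervals, the points $(Y_j,T_j)$ converge to a Poisson process of intensity $e^T\,dY\,dT$. For fixed $K$, with probability tending to one, no gap in such an interval contains a point with $|g|^2\ge u-K$.*

*Proof.* The variable $|g|^2$ has density $e^{-v}$. Given $|g|^2=v$, its derivative is a centred Gaussian variable of variance $2\lambda_2v$. By Rice's formula, the mean density of upcrossings of the level $v$ is $(\lambda_2v/\pi)^{1/2}e^{-v}$. Hence, for an interval $I$,

$$
\Pr\left(\max_I|g|^2\ge v\right)\le e^{-v}\left[1+|I|(\lambda_2v/\pi)^{1/2}\right]. \tag{19}
$$

The gaps occupy a fraction $O(1/u)$ of the axis, so Eqs. (7) and (19) prove the claim about them.

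We next show that Eq. (19) is asymptotically sharp for a block when $v=u+O(1)$. Write $g=g(0)\rho+g^\perp$, where $g^\perp$ is independent of $g(0)$. The event

$$
\mathcal B=\{\|g^\perp\|_{C^2[0,u^2]}>u^{1/4}\}
$$

has probability tending to zero.

Suppose that $|g(0)|^2=v$ and that $\mathcal B$ fails. Then $|g|^2/v=e^{-\eta^2}+o(1)$ in $C^2[0,u^2]$. This function is strictly concave on $[0,1/2]$ and less than one on $[1/2,u^2]$. So there is no further upcrossing within distance $u^2$.

Rice's formula counts the exceptional upcrossings by inserting the indicator of $\mathcal B$, with a weight proportional to $(\operatorname{Re}g^{\perp\prime}(0))^+$ after rotating $g(0)$ to the positive axis. By Cauchy–Schwarz, they form a fraction $O(\Pr(\mathcal B)^{1/2})$ of the mean number. The area formula justifies this count for almost every $v$, and monotonicity in $v$ extends the resulting asymptotics to all levels. Thus

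$$
\Pr(T_j<T)=(1+o(1))\,u^2\sqrt{u/\pi}\;e^{-u+T}.
$$

The blocks are independent, and there are $(1+o(1))P/(2u^3)$ of them per unit of $Y$. By Eq. (7), the expected number with $T_j<T$ per unit of $Y$ tends to $e^T$. The Poisson limit theorem for independent rare events completes the proof. ∎

*Proof of Theorem 1.* Put $X=2uy/P$ and $\hat T=T-T_c$. An observer at $X$ sees the point $Y=X-\hat T$ of the seed. Fix a window $0\le X\le B$.

We first exclude early detection. By Eq. (13), $|U|\ge1$ requires $|z|^2\ge p_1(1-C/u)$. Since $|z|\le C\omega$, this forces $s\ge-C$. Lemma 1 then gives

$$
|g|^2\ge ue^{-2s}-C\ge u-T-C . \tag{20}
$$

While $T\in[-j-1,-j]$, the window sweeps an arc of length $(B+1)P/2u$. By Eq. (19), the probability that Eq. (20) holds somewhere on this arc is at most $C(B+1)\sqrt{1+j}\,e^{-j}$. Summing over $j$ shows that detection before $\hat T=-K$ has arbitrarily small probability for large $K$.

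For $|\hat T|\le K$, Eq. (20) confines detection to high points of $g$. By Eq. (19), the maximum of $|g|^2-u$ over the swept arc is bounded in probability. We may therefore apply Eq. (14), with two consequences.

**(i)** Detection at $(X,\hat T)$ requires a block $j$ with $X-\hat T=Y_j+o(1)$ and $\hat T\ge T_j-o(1)$.

**(ii)** For any fixed $\epsilon>0$, the conditions $X-\hat T=Y_j$ and $\hat T\ge T_j+\epsilon$ imply $|U|>1$.

Realize the convergence in Lemma 3 almost surely, by Skorokhod's representation. Only finitely many points are relevant. For every $X$ other than the values $X_i=Y_i+T_i$, the detection time converges to

$$
\min\{X-Y_i:\ T_i\le X-Y_i\}.
$$

The shear $(Y_i,T_i)\mapsto(X_i,T_i)$ preserves the Poisson intensity, so this is Eq. (8).

By (ii), any one point with $X_i<-1$ bounds the front from above on the whole window. With probability close to one for large $K$, the front thus lies in $[-K,K]$. Bounded convergence gives convergence in the norms of Sec. III. The time $t_c$ is the shifted reference time plus $\tau_1T_c$. The two limits are independent because each is determined by its own field $g_\pm$.

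It remains to prove Eq. (9). For $h\ge0$, put $\theta=e^{-h}$. Integrating the Poisson intensity over the excluded region gives

$$
\Pr[F(0)>T_1,\,F(h)>T_2]=\exp\left[-\max(e^{T_1},\theta e^{T_2})-(1-\theta)e^{T_2}\right].
$$

This is the biextremal law of Tiago de Oliveira [22], and it contains the stated marginal. The covariance is the integral of this probability minus the product of its marginals. Substituting $e^{T_1}=we^{T_2}$ and using Frullani's integral, we obtain

$$
\operatorname{Cov}[F(0),F(h)]=\int_0^\infty\log\frac{1+w}{\max(w,\theta)+1-\theta}\,\frac{dw}{w}.
$$

This vanishes at $\theta=0$. Its derivative with respect to $\theta$ is

$$
\int_\theta^\infty\frac{dw}{w(w+1-\theta)}=\frac{-\log\theta}{1-\theta}.
$$

Integrating in $\theta$ gives Eq. (9). ∎

### E. Fast ramps and the crossover

*Proof of Theorem 2.* Normalize as in Sec. A, with $u=1$. Lemma 1(a) holds up to any fixed time $S$, with the constant in the bounds on $G$ replaced by $O(\sqrt{\log R})$. By Eq. (12), $G(\cdot,0)/\sqrt{p_1}$ converges in law to $g$, locally with its derivatives.

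Repeat the proof of Lemma 2 with $E=0$. The residual is $r-\chi$. For bounded $G$ it is $o(1)(1+|s|)\omega^3$, because $n_0$ does not depend on $q$. If $R$ grows slowly enough, Gronwall's inequality gives $U=\phi(z)+o(\omega)$ for $-L/4\le s\le S$.

Detection is therefore decided, up to $o(1)$, by whether $|z|^2\ge p_1$. In the laboratory frame, $z/\sqrt{p_1}$ converges in law to $e^sg(y-P_0s)$, locally uniformly. The expected maximum of $|z|$ on the window during $s\in[-j-1,-j]$ is at most $Ce^{-7j/8}$. This excludes early detection.

Almost surely $g$ has no zeros, being a smooth nondegenerate complex Gaussian field on a line. For $P_0=0$, the front therefore converges locally uniformly to $-\log|g|$.

For $P_0>0$, the condition in Eq. (10) reads

$$
\Psi(\eta):=\eta-P_0\log|g(\eta)|\le y,\qquad \eta=y-P_0s .
$$

By Sard's theorem, almost every $y$ is a regular value of $\Psi$. At such $y$ the first passage is transversal, hence stable under uniform perturbations. Any $\eta<0$ with $\Psi(\eta)<-1$ bounds the front from above on the window, and such points exist almost surely. Bounded convergence proves Eq. (10).

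Finally, $\log|g|^2=\text{const}-\sum_{j\ge1}\mathsf L_j(|g|^2)/j$, where the $\mathsf L_j$ are Laguerre polynomials. These satisfy

$$
\mathbb E\big[\mathsf L_j(|g(0)|^2)\,\mathsf L_k(|g(y)|^2)\big]=\delta_{jk}\,e^{-jy^2}.
$$

Summing gives the dilogarithm covariance, a known identity for Gaussian fields [23]. ∎

The one-point law of $F_0$ is the familiar passage-time law of an unstable state [24]. Since $|g|^2$ and $e^F$ are both unit exponential variables, the skewnesses of $F_0$ and $F$ are $\pm12\sqrt6\,\zeta(3)/\pi^3\approx\pm1.14$.

## V. Further remarks and conclusions

We have obtained the law of the observable measured in Ref. [5] for the amplitude equations of an oscillatory bifurcation. For slow ramps, this law is independent of the dispersion, the nonlinear frequency shift, the cross-coupling and weak subcriticality. These affect only the deterministic time $t_c$.

The slow regime also separates two lengths that are easily identified with each other. By Eq. (13), the normalized wave field at $t_c$ is still asymptotically Gaussian, with correlation length of order $\ell$. The front, however, has $\xi/\ell\simeq0.762\,P/u$, which diverges. A front exponent different from $1/4$ is therefore compatible with Kibble–Zurek scaling of the field.

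The slow regime can be tested without knowing the noise level or the diffusion constant. Equation (9) gives

$$
\xi/\Delta\simeq1.189\,c .
$$

The front should consist of segments of slope $\pm1/c$ separated by downward jumps, and its skewness should be negative. For fast ramps the skewness is positive, because the front has late spikes where the seed nearly vanishes. These spikes resemble the defects attached to the fronts of Ref. [5], although we have not shown that they are the same objects.

The results are asymptotic, and we report no experiment or simulation. The small parameter of Theorem 1 is $1/\log P$, so data at moderate $P$ and low detection level should be compared with Eq. (10). Theorem 2 does not cover cross-coupling of order one.

Equation (1) also omits end walls, nucleation across a wide hysteresis loop, and the phase mode of the underlying cellular pattern [25]. It has no second threshold, whereas the fastest ramps of Ref. [5] cross one. We therefore do not identify $\mu_\times$ with the critical rate of that experiment, and we do not claim to explain the maximum of $\xi$ observed there.

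## References

1. T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).
2. W. H. Zurek, Nature **317**, 505 (1985).
3. S. Ducci, P. L. Ramazza, W. González-Viñas and F. T. Arecchi, Phys. Rev. Lett. **83**, 5210 (1999).
4. S. Casado, W. González-Viñas, H. Mancini and S. Boccaletti, Phys. Rev. E **63**, 057301 (2001).
5. M. A. Miranda, J. Burguete, W. González-Viñas and H. Mancini, Int. J. Bifurcation Chaos **22**, 1250165 (2012); arXiv:1103.1495.
6. M. A. Miranda, J. Burguete, H. Mancini and W. González-Viñas, Phys. Rev. E **87**, 032902 (2013).
7. M. A. Miranda, D. Laroze and W. González-Viñas, J. Phys.: Condens. Matter **25**, 404208 (2013).
8. G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).
9. P. M. Chesler, A. M. García-García and H. Liu, Phys. Rev. X **5**, 021015 (2015).
10. F. Suzuki and W. H. Zurek, Phys. Rev. Lett. **132**, 241601 (2024).
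11. A. Rottman, L. Logarić, F. Suzuki and A. del Campo, arXiv:2611.02022.
12. R. Goh, T. J. Kaper and T. Vo, arXiv:2012.10048.
13. M. Avery, O. Garcia-Lopez, R. Goh, B. Hosek and E. Shade, arXiv:2506.12142.
14. K. Kawasaki, M. C. Yalabik and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).
15. M. Hairer, K. Lê and T. Rosati, Probab. Theory Relat. Fields **186**, 957 (2023).
16. S. Brassesco, G. Valle and M. E. Vares, arXiv:2311.05526.
17. E. Knobloch and J. De Luca, Nonlinearity **3**, 975 (1990).
18. M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes* (Springer, 1983); G. Lindgren, J. Appl. Probab. **26**, 36 (1989).
19. C. Dombry and F. Eyi-Minko, Stoch. Process. Appl. **124**, 2266 (2014).
20. M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).
21. R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007).
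22. J. Tiago de Oliveira, J. Am. Stat. Assoc. **69**, 816 (1974).
23. B. Shiffman and S. Zelditch, Geom. Funct. Anal. **18**, 1422 (2008).
24. F. Haake, J. W. Haus and R. Glauber, Phys. Rev. A **23**, 3255 (1981).
25. P. Coullet and G. Iooss, Phys. Rev. Lett. **64**, 866 (1990).
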